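\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cX}{\overline{\mathbb{X}}}
\newcommand{\cY}{\overline{\mathbb{Y}}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathsf{E}^p_q}
\newcommand{\Mp}{\mathscr{M}^p}
\newcommand{\Hp}{\mathscr{H}^p}
\newcommand{\dd}{\,\mathrm{d}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Neohookean plates by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Onninen, Pankka and Radice proved that the neohookean energy
$\int \abs{Dh}^p+(\det Dh)^{-q}$, $p\ge2$, $q>0$, attains its minimum among
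monotone Sobolev mappings between planar Lipschitz domains, and that the
minimizers are homeomorphisms when $2/p+1/q\le1$. We give a short elementary
proof. It consists in restricting the mapping to small circles and
semicircles. No approximation by homeomorphisms and no theory of mappings of
finite distortion is needed, and injectivity is obtained up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X,\Y\subset\R^2$ be bounded Lipschitz domains, thought of as a plate
before and after deformation. The neohookean energy of a deformation $h$ with
Jacobian $J_h=\det Dh\ge0$ is
\[
\E[h]=\int_\X\bigl(\abs{Dh}^p+J_h^{-q}\bigr)\dd x,\qquad p\ge2,\quad q>0,
\]
where $\abs{Dh}$ is the Hilbert--Schmidt norm and $0^{-q}=\infty$.
Ball~\cite{Ba} studied the invertibility of such deformations under prescribed
boundary values. Iwaniec, Onninen, Pankka and Radice~\cite{IOPR} treated the
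\emph{frictionless problem}, in which only the target $\Y$ is prescribed.

A continuous surjection $h\colon\cX\to\cY$ is \emph{monotone} if all its fibers
$h^{-1}(y)$ are connected; equivalently, if preimages of continua are continua
(see \S\ref{ss:mono}). Let $\Mp$ be the class of monotone mappings
$\cX\to\cY$, and $\Hp$ the class of homeomorphisms of $\X$ onto $\Y$, that
belong to $\W^{1,p}(\X,\R^2)$ and have $J_h\ge0$ almost everywhere. In the next
two theorems we assume that some member of $\Mp$ has finite energy. This
follows from the standing assumption of~\cite{IOPR}, that some member of $\Hp$
does; see Remark~\ref{rem:standing}.

\begin{theorem}\label{thm:exist}
For all $p\ge2$ and $q>0$, the energy $\E$ attains its infimum on $\Mp$.
\end{theorem}

\begin{theorem}\label{thm:homeo}
If $\frac2p+\frac1q\le1$, then every minimizer $h_\circ\in\Mp$ is a
homeomorphism of $\cX$ onto $\cY$ which takes $\X$ onto $\Y$, and
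\[
\E[h_\circ]=\min_{h\in\Mp}\E[h]=\min_{h\in\Hp}\E[h].
\]
\end{theorem}

These contain the main results of~\cite{IOPR}, Theorems 1.2 and 1.4 there. The
exponents in Theorem~\ref{thm:homeo} serve to make the distortion
$K_h=\abs{Dh}^2/J_h$ integrable, so that the following applies.

\begin{theorem}\label{thm:inj}
Let $h\colon\cX\to\cY$ be monotone and of class $\W^{1,1}(\X,\R^2)$, with
$J_h>0$ almost everywhere.
\begin{enumerate}[\rm(a)]
\item If $K_h$ is integrable on $\X$, then $h$ is a homeomorphism of $\cX$ onto
$\cY$ and $h(\X)=\Y$.
\item If $K_h$ is locally integrable in $\X$, and $\partial\X$ and $\partial\Y$
have the same number of components, then $h$ maps $\X$ homeomorphically
onto~$\Y$.
\end{enumerate}
\end{theorem}

Part (b) is not needed for the minimization problem. We include it because it
covers \cite[Theorem 1.5 and Remark 1.6]{IOPR}. Everything rests on the next
statement, which extends \cite[Theorem 1.8]{IOPR} from $\W^{1,2}$
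to~$\W^{1,1}$.

\begin{theorem}\label{thm:area}
Let $h\colon\cX\to\cY$ be monotone and of class $\W^{1,1}(\X,\R^2)$. Then
almost every point of $\cY$ has exactly one preimage, and
\begin{equation}\label{eq:area}
\int_{h^{-1}(B)}\abs{J_h}\dd x\le\abs{B}
\qquad\text{for every Borel set }B\subset\R^2.
\end{equation}
If $J_h>0$ almost everywhere, then $h$ is injective on a subset of $\X$ of full
measure.
\end{theorem}

The proofs in~\cite{IOPR} call on the approximation of monotone Sobolev
mappings by homeomorphisms~\cite{IOmono}, a boundary modulus of continuity for
homeomorphisms of multiply connected domains~\cite{IOlim}, the weak
$\mathscr L^1_{\mathrm{loc}}$ continuity of nonnegative Jacobians, Lusin's
condition~(N), and the Iwaniec--\v Sver\'ak theorem~\cite{IS}. None of these is
used here. Besides basic facts on Sobolev spaces, we need only the area formula
and the invariance of domain. One observation is applied three times: a
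connected set cannot leave a small disk without meeting its rim.

Several ideas come from earlier work. Bounded multiplicity together with
integrable distortion was shown to force small fibers by Hencl and
Mal\'y~\cite{HM} and by Hencl and Koskela~\cite{HK}; see also
\cite[Section~4]{MR}. Kangasniemi and Onninen~\cite{KO} deduced from~\cite{HK}
the interior injectivity of monotone $\W^{1,n}$-mappings with distortion in
$\mathscr L^{n-1}$. This is the closest precedent for Theorem~\ref{thm:inj},
and Lemma~\ref{lem:fiber} is a direct planar form of that principle.
Multiplicity one almost everywhere is proved in \cite[Lemma~2.1]{KO} through
differentiability and condition~(N). Catching the nontrivial fibers on
countably many curves, as we do instead, is also a known device; compare
\cite[Section~7]{NR}. Lemma~\ref{lem:equi} joins the Courant--Lebesgue argument
to a H\"older estimate from \cite[Lemma~7.1]{IOPR}, and needs no normalization
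or distinction of topological types. The facts in \S\ref{ss:mono} go back to
Whyburn~\cite{Wh}, and \S\ref{ss:lsc} is the usual argument for polyconvex
integrands. What we offer is the short route through these ideas.

\section{Preliminaries}

\subsection{Cells and rims}
Let $\Omega$ be $\X$ or $\Y$, and let $a\in\overline\Omega$. Let $D$ be the open
unit disk if $a\in\Omega$, and the half-disk
$\{z:\abs z<1,\ \operatorname{Im}z\ge0\}$ if $a\in\partial\Omega$. Since
$\Omega$ is Lipschitz, $a$ has arbitrarily small relatively open neighborhoods
$U\subset\overline\Omega$ with a bi-Lipschitz \emph{chart} $\Phi$ of $D$ onto
$U$ that takes $0$ to $a$ and the interior of $D$ onto $U\cap\Omega$. For
$0<t<1$ we call
\[
U_t=\Phi(D\cap\{\abs z<t\})\qquad\text{and}\qquad
\gamma_t=\Phi(D\cap\{\abs z=t\})
\]
a \emph{cell} about $a$ and its \emph{rim}. They have the following properties.

\begin{enumerate}[(C1)]
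\item A connected subset of $\overline\Omega$ that misses $\gamma_t$ is
contained in $U_t$ or disjoint from $U_t$. Indeed, $U_t$ is relatively open and
$U_t\cup\gamma_t$ is closed.

\item The sets $U_t$, $U_t\cap\Omega$, $\gamma_t$ and
$\overline\Omega\setminus U_t$ are connected. If the last of them split into
two nonempty disjoint closed sets, one would contain $\gamma_t$, and adding
$U_t$ to it would disconnect $\overline\Omega$.

\item There is a constant $C$, depending only on the chart, such that
$\gamma_t$ has length at most $Ct$ and
\[
\int_0^1\!\int_{\gamma_t}g\dd s\dd t\le C\int_Ug\dd x
\qquad\text{for every Borel function }g\ge0.
\]
If $h\in\mathscr C(\overline\Omega)\cap\W^{1,1}(\Omega)$, then for almost every
$t$ the mapping $h$ is absolutely continuous along $\gamma_t$, with
$\abs{\mathrm dh/\mathrm ds}\le\abs{Dh}$. All this follows from Fubini's theorem
in polar coordinates and the bi-Lipschitz invariance of $\W^{1,1}$.
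\end{enumerate}

\subsection{Monotone mappings}\label{ss:mono}
\emph{Under a monotone mapping $h$, the preimage of any connected set
$S\subset\cY$ is connected.} Otherwise $h^{-1}(S)$ splits into two nonempty
disjoint relatively closed sets. Each is a union of fibers, and $h$ is a closed
mapping, so their images split $S$ in the same way.

\begin{lemma}\label{lem:mono}
A continuous surjection $h\colon\cX\to\cY$ is monotone if
\begin{enumerate}[\rm(a)]
\item it is a uniform limit of monotone mappings $h_k\colon\cX\to\cY$, or
\item it maps $\X$ homeomorphically onto $\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y\in\cY$ and $\varepsilon>0$, take a cell $V\subset B(y,\varepsilon)$
about $y$. In case (a) let $S=h_k^{-1}(V)$ with $k$ large. In case (b) let $S$
be the closure of $(h|_\X)^{-1}(V\cap\Y)$. In both cases $S$ is connected and
\[
h^{-1}(y)\subset S\subset h^{-1}\bigl(B(y,2\varepsilon)\bigr).
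\]
If two disjoint open sets cover $h^{-1}(y)$, then by compactness they cover the
set on the right for small $\varepsilon$. One of them therefore contains $S$,
and with it $h^{-1}(y)$.
\end{proof}

\subsection{The area formula}
Every $h\in\W^{1,1}(\X,\R^2)$ is Lipschitz on each of countably many measurable
sets whose union $\X_0$ has full measure in $\X$. The area formula for
Lipschitz mappings, applied on these sets, gives
\begin{equation}\label{eq:federer}
\int_A\abs{J_h}\dd x=\int_{\R^2}\#\bigl(A\cap\X_0\cap h^{-1}(y)\bigr)\dd y
\end{equation}
for all measurable $A\subset\X$; see \cite[3.1.8, 3.2.5]{Fe} or~\cite{Ha}.

\subsection{Lower semicontinuity}\label{ss:lsc}

\begin{lemma}\label{lem:lsc}
Let $p\ge2$, and let $h_k\to h$ uniformly and weakly in $\W^{1,p}(\X,\R^2)$,
with $J_{h_k}>0$ almost everywhere. Then $J_h\ge0$ almost everywhere and
$\E[h]\le\liminf\E[h_k]$.
\end{lemma}

\begin{proof}
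For $(u,v)\in\W^{1,2}(\X,\R^2)$ and $\varphi\in\mathscr C_c^\infty(\X)$,
integration by parts gives
\[
\int_\X\varphi\,J_{(u,v)}\dd x
=\int_\X u\,(\varphi_{x_2}v_{x_1}-\varphi_{x_1}v_{x_2})\dd x.
\]
Hence $\int\varphi J_{h_k}\to\int\varphi J_h$, and so $J_h\ge0$. For
$\varphi\ge0$ the weighted arithmetic--geometric mean inequality reads
$(q+1)\varphi^{q/(q+1)}\le q\varphi J_{h_k}+J_{h_k}^{-q}$. Therefore
\[
\int_\X\bigl[(q+1)\varphi^{q/(q+1)}-q\varphi J_h\bigr]\dd x
\le\liminf_{k\to\infty}\int_\X J_{h_k}^{-q}\dd x.
\]
By dominated convergence this extends to all bounded measurable $\varphi\ge0$.
For $\varphi=(J_h+\varepsilon)^{-q-1}$ the integrand on the left is at least
$(J_h+\varepsilon)^{-q}$. Let $\varepsilon\downarrow0$, and add the inequality
$\int\abs{Dh}^p\le\liminf\int\abs{Dh_k}^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:area}}

For each $n\ge1$, use (C3) to cover $\cX$ by finitely many cells of diameter
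less than $1/n$ along whose rims $h$ is absolutely continuous. Let $Z$ be the
union of the images of all these rims. It is a countable union of rectifiable
curves, hence a Borel set of zero area.

A fiber with more than one point meets one of the cells without being contained
in it. By (C1) it meets the rim. Thus every $y\in\cY\setminus Z$ has exactly one
preimage, and \eqref{eq:federer} with $A=\X\cap h^{-1}(B)$ yields
\eqref{eq:area}. If $J_h>0$ almost everywhere, then \eqref{eq:area} gives
$\abs{h^{-1}(Z)}=0$, and $h$ is injective outside this set. \qed

\section{Proof of Theorem~\ref{thm:exist}}

\begin{lemma}\label{lem:equi}
For each $M<\infty$, the mappings $h\in\Mp$ with $\E[h]\le M$ are
equicontinuous on $\cX$.
\end{lemma}

\begin{proof}
For $p>2$ this is Morrey's inequality, so let $p=2$. For a Borel set $V$,
H\"older's inequality and \eqref{eq:area} give
\begin{equation}\label{eq:holder}
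\abs{h^{-1}(V)}^{q+1}\le\Bigl(\int_{h^{-1}(V)}J_h\dd x\Bigr)^{q}
\int_\X J_h^{-q}\dd x\le M\abs V^q.
\end{equation}
Fix $a\in\cX$, a chart about $a$ with $\abs{\X\setminus U}>0$, and
$\varepsilon>0$. Cover $\cY$ by finitely many cells $V$ of diameter less than
$\varepsilon$, so small that $M\abs V^q<\abs{\X\setminus U}^{q+1}$. Choose
$\lambda>0$ such that every subset of $\cY$ of diameter less than $\lambda$ lies
in one of these cells. Choose $\delta\in(0,1)$ with
$\lambda^2\log(1/\delta)>C^2M$. None of these choices depends on $h$.

By the Cauchy--Schwarz inequality and (C3),
\[
\int_0^1\Bigl(\int_{\gamma_t}\abs{Dh}\dd s\Bigr)^2\frac{\mathrm dt}t
\le C\int_0^1\!\int_{\gamma_t}\abs{Dh}^2\dd s\dd t\le C^2M.
\]
So for some $t\in(\delta,1)$ the curve $h(\gamma_t)$ is shorter than $\lambda$,
and lies in one of the cells $V$. The set $S=h^{-1}(\cY\setminus V)$ misses
$\gamma_t$, and it is connected by (C2) and monotonicity. It cannot be
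contained in $U_t$, for then $h^{-1}(V)\supset\X\setminus U$, contrary to
\eqref{eq:holder}. By (C1) it is disjoint from $U_t$. Hence
$h(U_\delta)\subset V$, and $\abs{h-h(a)}<\varepsilon$ on $U_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:equi} and the Arzel\`a--Ascoli theorem, some minimizing
sequence converges uniformly on $\cX$, and weakly in $\W^{1,p}$, to a mapping
$h_\circ$. By compactness $h_\circ(\cX)=\cY$, and $h_\circ$ is monotone by
Lemma~\ref{lem:mono}(a). Lemma~\ref{lem:lsc} shows that $h_\circ$ belongs to
$\Mp$ and is a minimizer.
\end{proof}

\begin{remark}\label{rem:standing}
Every $h\in\Hp$ extends continuously to $\cX$, so $\Hp\subset\Mp$ by
Lemma~\ref{lem:mono}(b). For $p>2$ the extension is given by Morrey's
inequality. For $p=2$ it is needed only to compare our standing assumption with
that of~\cite{IOPR}, and it follows from the proof of Lemma~\ref{lem:equi},
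carried out in the open domains with $M=\int_\X\abs{Dh}^2$. Namely, use
$\gamma_t\cap\X$ in place of $\gamma_t$, and put $S=h^{-1}(\Y\setminus V)$,
which is connected by the argument in (C2). In place of \eqref{eq:holder},
exclude $S\subset U_t$ by taking the cells $V$ of smaller diameter than
$h(\X\setminus U)$. Then $h(U_\delta\cap\X)\subset V$, so $h$ has a limit
at~$a$.
\end{remark}

\section{Proof of Theorems~\ref{thm:inj} and~\ref{thm:homeo}}

\begin{lemma}\label{lem:fiber}
Let $h$ be as in Theorem~\ref{thm:inj}, and let $a\in\cX$. If $K_h$ is
integrable on a neighborhood of $a$ in $\cX$, then $h^{-1}(h(a))=\{a\}$.
\end{lemma}

\begin{proof}
Put $y=h(a)$ and $F=h^{-1}(y)$, and suppose that $F\ne\{a\}$. Take a chart
about $a$ so small that $F\not\subset U$ and $K_h$ is integrable on $U$. By
(C1), $F$ meets every rim $\gamma_t$. On the other hand $\abs F=0$, by
\eqref{eq:area} and the positivity of $J_h$. So by (C3), for almost every $t$
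the image $h(\gamma_t)$ is a nonconstant absolutely continuous curve through
$y$. For all small $r$ this curve has to leave $B(y,r)$. Writing
$A_r=U\cap h^{-1}(B(y,r))$, we obtain
\[
\liminf_{r\to0}\frac1r\int_{\gamma_t\cap A_r}\abs{Dh}\dd s\ge1
\qquad\text{for almost every }t\in(0,1).
\]
Fatou's lemma and (C3) now give
\begin{equation}\label{eq:lower}
\liminf_{r\to0}\frac1r\int_{A_r}\abs{Dh}\dd x\ge\frac1C.
\end{equation}
But by the Cauchy--Schwarz inequality and \eqref{eq:area},
\[
\Bigl(\frac1r\int_{A_r}\abs{Dh}\dd x\Bigr)^2
\le\frac1{r^2}\int_{A_r}J_h\dd x\int_{A_r}K_h\dd x
\le\pi\int_{A_r}K_h\dd x.
\]
The last integral tends to $0$, because the sets $A_r$ decrease to the null set
$F\cap U$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}\,{\rm(a)}]
By Lemma~\ref{lem:fiber}, $h$ is a continuous bijection between compact sets,
hence a homeomorphism. The invariance of domain says that a continuous
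injection of an open subset of $\R^2$ into $\R^2$ is an open mapping. Applied
to $h$ and to $h^{-1}$, it shows that $h$ takes $\X$, the interior of $\cX$,
onto $\Y$, the interior of $\cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
By Young's inequality,
\begin{equation}\label{eq:young}
K_h\le\frac2p\abs{Dh}^p+\frac1qJ_h^{-q}+\Bigl(1-\frac2p-\frac1q\Bigr).
\end{equation}
Thus Theorem~\ref{thm:inj}(a) applies to every $h\in\Mp$ of finite energy, and
in particular to a minimizer $h_\circ$, which exists by
Theorem~\ref{thm:exist}. So $h_\circ\in\Hp$. Since $p>2$, Morrey's inequality
and Lemma~\ref{lem:mono}(b) give $\Hp\subset\Mp$, and the two minima agree.
\end{proof}

It remains to prove the local statement. By \eqref{eq:young}, it applies
whenever $\frac2p+\frac1q\le1$ and the energy is finite on compact subsets of
$\X$. It also applies when $h\in\W^{1,2}$ and $1/J_h$ is bounded.

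\begin{proof}[Proof of Theorem~\ref{thm:inj}\,{\rm(b)}]
By Lemma~\ref{lem:fiber} and the invariance of domain, $h$ maps $\X$
homeomorphically onto an open subset of $\Y$. As $h(\cX)=\cY$, it suffices to
show that $h(\partial\X)\subset\partial\Y$.

Both boundaries consist of finitely many disjoint Jordan curves. If $\Sigma$ is
a component of $\partial\Y$, then $h^{-1}(\Sigma)$ is a nondegenerate continuum
in $\partial\X$, so it is an arc or a whole component. Suppose that it is an
arc, and pick $y\in\Sigma$ different from the images of its endpoints. The
connected set $h^{-1}(\Sigma\setminus\{y\})$ is then a proper subset of the arc
containing both endpoints, which is impossible. So the preimages of the
components of $\partial\Y$ are distinct components of $\partial\X$. The numbers
of components being equal, these preimages exhaust $\partial\X$.
\end{proof}

\end{document}
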